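\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CUE}{\operatorname{CUE}}

\begin{document}
\sloppy

\title[Arbitrary endpoints and random contractions]
{Vicious Walkers with Arbitrary Endpoints and Tilted Random Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novak proved that random-turns vicious walkers moving between two packed configurations are counted by the moment generating function of the trace of a truncated Haar unitary matrix. We extend this to initial and final configurations of arbitrary shape. Once the displacement reaches an explicit threshold, the walkers are counted by truncations tilted by Schur polynomials in $I-P^*P$. The same ensemble also counts walks with simultaneous left jumps, and for this refined identity the threshold is exact: below it, no unitarily invariant measure on contractions works, not even a complex one. We also give a formula for all endpoints, in which positivity is traded for a polynomial observable.
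\end{abstract}

\maketitle

\section{Introduction}

\subsection{Truncations and their tilts}
Let $\B_d$ be the set of complex $d\times d$ matrices of operator norm at most $1$, and let $\U_d$ be the unitary group, with Haar probability measure $dU$. The law of the upper left $d\times d$ corner of a Haar matrix from $\U_{d+r}$ is a probability measure $\gamma_d^{(r)}$ on $\B_d$. This is the ensemble $\CUE^{(r)}$ of \.Zyczkowski and Sommers \cite{zs}. It is \emph{isotropic}, meaning invariant under $P\mapsto UPV$ for all $U,V\in\U_d$.

All partitions in this article have at most $d$ rows. We write $\ell(\nu)$ for the number of rows of $\nu$, $H_\nu$ for its hook product, $s_\nu$ for its Schur polynomial, and $c^\nu_{\alpha\beta}$ for the Littlewood--Richardson coefficients. Symmetric functions are evaluated on matrices through their eigenvalues. Adding a number to a vector means adding it to all $d$ entries. Put
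\[
(t)_\nu=\prod_{(i,j)\in\nu}(t+j-i),\qquad H_{d\times r}=\prod_{i=0}^{d-1}\frac{(r+i)!}{i!}.
\]
For an integer $r\ge\ell(\nu)$ we have $(r)_\nu>0$, so that
\begin{equation}\label{tilt}
\gamma_d^{(r,\nu)}(dP):=\frac{s_\nu(I-P^*P)}{H_{d\times r}\,(r)_\nu}\,\gamma_d^{(r)}(dP)
\end{equation}
is a positive isotropic measure on $\B_d$.

\subsection{Random turns between arbitrary configurations}
In Fisher's random-turns model \cite{fisher}, the state of $d$ walkers is a point of
\[
\W_d=\{\mu\in\Z^d:\mu_1>\dots>\mu_d\},
\]
and at each instant one walker steps to a vacant neighbouring site. Let $Z_d(N;\mu,\lambda)$ be the number of $N$-step evolutions from $\mu$ to $\lambda$, and set
\[
G_d(x;\mu,\lambda)=\sum_{N\ge0}Z_d(N;\mu,\lambda)\frac{x^N}{N!},\qquad x\in\R.
\]
The packed configurations, or ground states, are the translates of $\rho=(d-1,\dots,1,0)$. The main theorem of Novak \cite{novak} states that
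\begin{equation}\label{novak}
G_d(x;\rho,\rho+q)=\frac{x^{dq}}{H_{d\times q}}\int_{\B_d}e^{x\Tr(P+P^*)}\gamma_d^{(q)}(dP).
\end{equation}

We describe a general pair $(\mu,\lambda)$ by an integer $q$ and two partitions $\alpha,\beta$:
\begin{gather*}
q=\lambda_d-\mu_1+d-1,\\
\alpha_i=\mu_1-\mu_{d+1-i}-(d-i),\qquad \beta_i=\lambda_i-\lambda_d-(d-i).
\end{gather*}
Thus $\alpha$ and $\beta$ record the vacancies inside $\mu$ and $\lambda$, and $\alpha_d=\beta_d=0$. The net displacement is
\[
D=\sum_i(\lambda_i-\mu_i)=dq+|\alpha|+|\beta|.
\]
Reversing time if necessary, we may assume $D\ge0$.

We also need a refined partition function. Let $\bk=(k_1,\dots,k_m)$ be a possibly empty sequence in $\{1,\dots,d\}$, with sum $n$. Let $Z_d(\bk;\mu,\lambda)$ count the evolutions from $\mu$ to $\lambda$ made of $n+D$ single right jumps followed by $m$ instants at which $k_1,\dots,k_m$ distinct walkers jump left together. These can be viewed as random-turns walks, by letting the walkers in each group take their turns from left to right. Write $e_\bk=e_{k_1}\cdots e_{k_m}$ for the corresponding product of elementary symmetric polynomials. A finite measure $\gamma$ on $\B_d$ \emph{represents} $(\mu,\lambda)$ if
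\begin{equation}\label{refined}
\frac{Z_d(\bk;\mu,\lambda)}{(n+D)!}=\frac1{n!}\int_{\B_d}(\Tr P)^n\,\overline{e_\bk(P)}\,\gamma(dP)\qquad\text{for all }\bk.
\end{equation}
For isotropic $\gamma$, the cases $\bk=(1,\dots,1)$ together amount to
\begin{equation}\label{egf}
G_d(x;\mu,\lambda)=x^D\int_{\B_d}e^{x\Tr(P+P^*)}\gamma(dP).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\mu,\lambda\in\W_d$ with $D\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $q\ge\min\{d-1,\ \ell(\alpha)+\ell(\beta)\}$.
\item[(ii)] A positive isotropic measure represents $(\mu,\lambda)$.
\item[(iii)] A complex isotropic measure represents $(\mu,\lambda)$.
\end{enumerate}
When they hold, the representing isotropic measure is unique, it satisfies \eqref{egf}, and it is given by
\begin{equation}\label{measure}
\gamma=\sum_\nu c^\nu_{\alpha\beta}\,\gamma_d^{(q+\nu_d,\;\nu-\nu_d)}.
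\end{equation}
If $q\ge\min\{d,\ell(\alpha)+\ell(\beta)\}$, then $\gamma=\sum_\nu c^\nu_{\alpha\beta}\gamma_d^{(q,\nu)}$ is a polynomial tilt of $\CUE^{(q)}$.
\end{theorem}

Identity \eqref{novak} is \eqref{egf} in the case $\alpha=\beta=\emptyset$. Condition (i) holds for all shapes as soon as $\lambda_d\ge\mu_1$. For example, suppose that the leftmost walker starts one site behind a packed formation and the rightmost walker finishes one site ahead of one. Then $\alpha=\beta=(1)$, and for $q\ge2$ the theorem gives, with $Y=I-P^*P$,
\[
G_d(x;\mu,\lambda)=\frac{x^{dq+2}}{H_{d\times q}}\int_{\B_d}e^{x\Tr(P+P^*)}\,\frac{q(\Tr Y)^2-\Tr Y^2}{q(q^2-1)}\,\gamma_d^{(q)}(dP).
\]

Positivity has consequences for the walkers themselves. Under (i), the numbers $n!^2Z_d(2n+D;\mu,\lambda)/(2n+D)!$ are the moments of a positive measure on $[0,d^2]$, and so are log-convex in $n$. Also, $t^{-D}e^{-2dt}G_d(t;\mu,\lambda)$ is completely monotone on $(0,\infty)$. Here $e^{-2dt}G_d(t;\mu,\lambda)$ is the probability that independent continuous-time walkers, jumping at rate $1$ in each direction, go from $\mu$ to $\lambda$ in time $t$ without colliding.

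Without positivity, there is an extension of \eqref{novak} to all endpoints. Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$.

\begin{theorem}\label{all}
Let $\mu,\lambda\in\W_d$ and $r\ge0$ be arbitrary, and translate the pair so that $\mu_d\ge0$ and $\lambda_d\ge r$. Let $Q_x$ be the symmetric polynomial
\[
Q_x(z)=\Delta(z)^{-1}\det\big((x+\partial_{z_i})^rz_i^{\mu_j}\big)_{1\le i,j\le d}.
\]
Then
\[
G_d(x;\mu,\lambda)=\frac1{H_{d\times r}}\int_{\B_d}e^{x\Tr(P+P^*)}\,Q_x(P)\,\overline{s_{\lambda-\rho-r}(P)}\,\gamma_d^{(r)}(dP).
\]
\end{theorem}

Theorem \ref{main} asks two things of a positive measure: isotropy, and the refined identity \eqref{refined}. The next result shows that dropping only one of them does not yield a theorem for all endpoints. Dropping both does, at least for two walkers.

\begin{theorem}\label{limits}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge2$, $\mu=\rho$ and $\lambda=\rho+(k,\dots,k,0)$. For large $k$, no positive isotropic measure satisfies \eqref{egf}.
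\item[(b)] Let $\mu=(1,-1)$ and $\lambda=(2,-1)$. No positive measure on $\B_2$, isotropic or not, satisfies \eqref{refined}.
\item[(c)] If $d\le2$, then for all $\mu,\lambda\in\W_d$ there is a positive measure $\gamma$ on $\B_d$ with
\[
G_d(x;\mu,\lambda)=x^{\sum_i|\lambda_i-\mu_i|}\int_{\B_d}e^{x\Tr(P+P^*)}\gamma(dP).
\]
\end{enumerate}
\end{theorem}

We expect (c) to hold for every $d$, but we have not been able to prove this.

\subsection{Connection with matrix Bessel functions}
The closest earlier work is \cite{novak} and its precursor \cite{novak2}. The proof of \eqref{novak} given there rests on the colour-flavour transformation of Wei and Wettig \cite{ww}. Fyodorov and Khoruzhenko \cite{fk} treat such transformations by Schur function expansions, and we use their integration formulas. For arbitrary endpoints, Adler and van Moerbeke \cite{avm} expressed $G_d$ as an integral over $\U_d$ with two characters inserted. Such integrals are Toeplitz minors \cite{bd}.

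Analytically, \eqref{novak} is a Poisson integral for a scalar Bessel function of matrix argument, a type of formula that goes back to Herz \cite{herz}. R\"osler and Voit \cite{rv} showed that the positivity of the related Sonine formulas is governed by the Wallach set. General endpoints replace the scalar index by a tensor product of representations, in the spirit of the Bessel functions of Gross and Kunze \cite{gk}.

The functionals $\cL_\Lambda$ used below are radial versions of Gindikin's Riesz distributions. The signatures we call admissible are the dominant integer points of Gindikin's positivity set \cite{gindikin}. The idea of excluding complex measures as well as positive ones is taken from Sokal \cite{sokal} and from \cite{rv}. Our proofs do not invoke these positivity theorems, and we have not found Theorem \ref{main} in the literature for unpacked configurations.

\section{Configuration Space and Characters}

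\subsection{Jumps as multiplication operators}
This subsection is standard; compare \cite{avm,novak}. For $\mu\in\W_d$ let
\[
\chi_\mu(z)=\det(z_i^{\mu_j})/\Delta(z)=s_{\mu-\rho}(z).
\]
Here we allow Schur functions indexed by \emph{signatures}, that is, by weakly decreasing vectors in $\Z^d$. The $\chi_\mu$ are the irreducible characters of $\U_d$, and so are orthonormal.

Multiplying $\det(z_i^{\mu_j})$ by $e_k(z)$ raises $k$ distinct exponents by one in all possible ways, and the terms with a repeated exponent vanish. So $e_k(U)$ moves $k$ walkers to the right, and likewise $\overline{e_k(U)}$ moves $k$ walkers to the left. Hence
\begin{align}
Z_d(\bk;\mu,\lambda)&=\int_{\U_d}(\Tr U)^{n+D}\,\overline{e_\bk}\,\chi_\mu\overline{\chi_\lambda}\,dU,\label{char1}\\
G_d(x;\mu,\lambda)&=\int_{\U_d}e^{x\Tr(U+U^*)}\chi_\mu\overline{\chi_\lambda}\,dU.\label{char2}
\end{align}
These integrals vanish on integrands that are homogeneous of nonzero degree under $U\mapsto e^{i\phi}U$. Thus $Z_d(N;\mu,\lambda)=0$ unless $N=2n+D$ with $n\ge0$, and
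\[
Z_d(2n+D;\mu,\lambda)=\binom{2n+D}{n}Z_d((1^n);\mu,\lambda).
\]
This proves the assertion made just before \eqref{egf}. The parameters $q,\alpha,\beta$ were chosen so that, on $\U_d$,
\begin{equation}\label{tensor}
\overline{\chi_\mu}\,\chi_\lambda=\det(U)^q\,s_\alpha s_\beta=\sum_\nu c^\nu_{\alpha\beta}\,s_{\nu+q}.
\end{equation}

\subsection{Determinants and hook products}
The formulas of Weyl and Andr\'eief give
\begin{equation}\label{dets}
\begin{split}
G_d(x;\mu,\lambda)&=\det\big(I_{\lambda_i-\mu_j}(2x)\big),\\
\int_{\U_d}e^{\Tr U}\chi_\mu\overline{\chi_\lambda}\,dU&=\det\Big(\frac1{(\lambda_i-\mu_j)!}\Big),
\end{split}
\end{equation}
where $I_k=I_{-k}$ is the modified Bessel function and $1/k!=0$ for $k<0$. We also use the following identities \cite[Chapter I]{macdonald}, valid for integers $r\ge0$:
\begin{equation}\label{hooks}
\begin{gathered}
e^{\Tr P}=\sum_\kappa\frac{s_\kappa(P)}{H_\kappa},\qquad
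s_\kappa(1^{d+r})=\frac{(d+r)_\kappa}{H_\kappa},\\
\frac1{H_{\kappa+r}}=\frac{s_\kappa(1^d)}{H_{d\times r}(d+r)_\kappa}.
\end{gathered}
\end{equation}
In particular, if $q\ge0$ and $e_1^ns_\alpha s_\beta=\sum_\nu b_\nu s_\nu$, then
\begin{equation}\label{count}
\frac{Z_d(2n+D;\mu,\lambda)}{(2n+D)!}=\frac1{n!}\sum_\nu\frac{b_\nu}{H_{\nu+q}}.
\end{equation}

\section{Proof of the Main Theorem}

\subsection{Reduction to singular values}
Let $\gamma$ be a complex isotropic measure on $\B_d$. For a continuous symmetric function $F$ on $[0,1]^d$ put
\[
\widehat\gamma(F)=\int_{\B_d}F(I-P^*P)\,\gamma(dP).
\]
By the singular value decomposition and the Weierstrass theorem, $\gamma$ is determined by the values of $\widehat\gamma$ on symmetric polynomials. A basis of these is given by $F_\kappa(y)=s_\kappa(1-y_1,\dots,1-y_d)$.

Replacing $P$ by $UP$ and using Schur orthogonality, we get
\begin{equation}\label{orth}
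\int_{\B_d}s_\sigma(P)\overline{s_\kappa(P)}\,\gamma(dP)=\delta_{\sigma\kappa}\frac{\widehat\gamma(F_\kappa)}{s_\kappa(1^d)}.
\end{equation}
Next apply the identity $\int_{\U_N}s_\kappa(AUBU^*)\,dU=s_\kappa(A)s_\kappa(B)/s_\kappa(1^N)$ with $N=d+r$ and $A=B$ a coordinate projection of rank $d$. As in \cite{fk}, this gives
\begin{equation}\label{trunc}
\widehat{\gamma_d^{(r)}}(F_\kappa)=s_\kappa(1^d)\frac{(d)_\kappa}{(d+r)_\kappa}.
\end{equation}

The products $e_\bk$ span the symmetric polynomials. By \eqref{char1} and homogeneity, $\gamma$ therefore represents $(\mu,\lambda)$ if and only if
\[
\int_{\B_d}e^{\Tr P}\,\overline{s_\kappa(P)}\,\gamma(dP)=\int_{\U_d}e^{\Tr U}\,\overline{s_\kappa}\,\chi_\mu\overline{\chi_\lambda}\,dU
\]
for all partitions $\kappa$. By \eqref{tensor}, \eqref{hooks} and \eqref{orth}, this says that
\begin{equation}\label{moments}
\widehat\gamma(F_\kappa)=(d)_\kappa\sum_\nu c^\nu_{\alpha\beta}\int_{\U_d}e^{\Tr U}\,\overline{s_\kappa s_{\nu+q}}\,dU.
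\end{equation}
Uniqueness follows at once. We now solve this moment problem.

\subsection{Solution of the moment problem}
For $m\in\C$, define a functional $\theta_m$ on polynomials in one variable by
\[
\theta_m\big((1-y)^k\big)=\frac{k!}{\Gamma(k+m+2)}.
\]
It is entire in $m$, and
\begin{equation}\label{theta}
\begin{aligned}
\theta_m(f)&=\frac1{\Gamma(m+1)}\int_0^1y^mf(y)\,dy&&(m>-1),\\
\theta_{-1-b}(f)&=(-1)^bf^{(b)}(0)&&(b=0,1,2,\dots).
\end{aligned}
\end{equation}
For $\Lambda\in\C^d$ and a symmetric polynomial $F$, put
\[
\cL_\Lambda(F)=\frac1{0!\,1!\cdots(d-1)!}\,\big(\theta_{\Lambda_1-1}\otimes\dots\otimes\theta_{\Lambda_d-d}\big)(\Delta F).
\]

\begin{lemma}\label{solve}
For every signature $\Lambda$ and every partition $\kappa$,
\[
\cL_\Lambda(F_\kappa)=(d)_\kappa\int_{\U_d}e^{\Tr U}\,\overline{s_\kappa s_\Lambda}\,dU.
\]
Hence an isotropic $\gamma$ represents $(\mu,\lambda)$ if and only if $\widehat\gamma=\sum_\nu c^\nu_{\alpha\beta}\cL_{\nu+q}$ on symmetric polynomials.
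\end{lemma}

\begin{proof}
Let $k_j=\kappa_{d+1-j}+j-1$. Then $\Delta F_\kappa=\det((1-y_i)^{k_j})$, because the substitution $y\mapsto1-y$ and the reversal of the columns produce the same sign. Since $\prod_jk_j!/(j-1)!=(d)_\kappa$, we obtain
\[
\cL_\Lambda(F_\kappa)=(d)_\kappa\det\Big(\frac1{(\Lambda_i+\kappa_{d+1-j}-i+j)!}\Big).
\]
This is the second determinant in \eqref{dets} for the configurations $\rho-(\kappa_d,\dots,\kappa_1)$ and $\rho+\Lambda$, whose characters are $\overline{s_\kappa}$ and $s_\Lambda$. The last assertion is \eqref{moments}.
\end{proof}

\begin{lemma}\label{positive}
For every partition $\nu$ and every integer $r\ge\ell(\nu)$, we have $\cL_{\nu+r}=\widehat{\gamma_d^{(r,\nu)}}$ on symmetric polynomials.
\end{lemma}

\begin{proof}
Write $\cL_r$ for $\cL_{(r,\dots,r)}$. Lemma \ref{solve} and \eqref{hooks} give $\cL_r(F_\kappa)=(d)_\kappa/H_{\kappa+r}$. By \eqref{hooks} and \eqref{trunc}, this means that $\cL_r=\widehat{\gamma_d^{(r)}}/H_{d\times r}$.

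Now let $t>d-1$ be real. Symmetrizing the integral given by \eqref{theta}, we find
\[
\cL_{\nu+t}(F)=\frac{1}{0!\,1!\cdots d!}\int_{[0,1]^d}\frac{s_\nu(y)F(y)\,\Delta(y)^2\prod_iy_i^{t-d}}{\prod_i\Gamma(t+\nu_i-i+1)}\,dy.
\]
The denominator equals $(t)_\nu\prod_i\Gamma(t-i+1)$. Therefore
\[
(t)_\nu\,\cL_{\nu+t}(F)=\cL_t(s_\nu F).
\]
Both sides are entire in $t$, so this identity also holds at $t=r$. Divide by $(r)_\nu>0$ and compare with \eqref{tilt}.
\end{proof}

\subsection{Admissible signatures}
Call a signature $\Lambda$ \emph{admissible} if $\Lambda_d\ge\ell(\Lambda-\Lambda_d)$. By Lemma \ref{positive}, $\cL_\Lambda$ is then given by a finite positive measure.

\begin{lemma}\label{admissible}
Condition \textup{(i)} holds if and only if $\nu+q$ is admissible whenever $c^\nu_{\alpha\beta}>0$.
\end{lemma}

\begin{proof}
Put $a=\ell(\alpha)$, $b=\ell(\beta)$ and $L=\min\{d-1,a+b\}$. If $c^\nu_{\alpha\beta}>0$, then $\ell(\nu)\le a+b$, and so $\ell(\nu-\nu_d)\le L$. Thus $q\ge L$ implies that $\nu+q$ is admissible.

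For the converse we use the semigroup property \cite{zelevinsky}: if $c^\nu_{\alpha\beta}>0$ and $c^{\tilde\nu}_{\tilde\alpha\tilde\beta}>0$, then $c^{\nu+\tilde\nu}_{\alpha+\tilde\alpha,\,\beta+\tilde\beta}>0$. Since $\max\{a,b\}\le L\le a+b$, the integer $j=a+b-L$ lies between $0$ and $\min\{a,b\}$. By Pieri's rule, $e_ae_b$ contains $s_{(2^j,1^{L-j})}$. Let $\tilde\alpha,\tilde\beta$ be $\alpha,\beta$ with their first columns removed. The product $s_{\tilde\alpha}s_{\tilde\beta}$ contains $s_{\tilde\alpha+\tilde\beta}$. Hence $c^\nu_{\alpha\beta}>0$ for
\[
\nu=(2^j,1^{L-j})+\tilde\alpha+\tilde\beta.
\]
This partition has exactly $L<d$ rows, so $\nu+q$ is admissible only if $q\ge L$.
\end{proof}

Lemmas \ref{solve}--\ref{admissible} show that (i) implies (ii), with the measure \eqref{measure}. If $q\ge\min\{d,\ell(\alpha)+\ell(\beta)\}$, then $q\ge\ell(\nu)$ for every $\nu$ that occurs. Lemma \ref{positive} then applies with $r=q$, and gives the last statement of the theorem. Clearly (ii) implies (iii).

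\subsection{Necessity}
By Lemmas \ref{solve} and \ref{admissible}, the implication from (iii) to (i) is a consequence of the following proposition.

\begin{proposition}\label{necessity}
Let $\cL=\sum_\Lambda c_\Lambda\cL_\Lambda$ be a finite sum over signatures, with all $c_\Lambda>0$. If $\cL$ agrees on symmetric polynomials with a complex measure on $[0,1]^d$, then every $\Lambda$ in the sum is admissible.
\end{proposition}

\begin{proof}
By \eqref{theta}, each $\cL_\Lambda$ extends to smooth symmetric functions on $[0,1]^d$, and is continuous in the $C^M$ norm for some $M$. Polynomials are dense in that norm, and approximating polynomials can be symmetrized. So the hypothesis gives a constant $C$ such that
\begin{equation}\label{bounded}
|\cL(F)|\le C\sup|F|
\end{equation}
for all smooth symmetric $F$.

For a signature $\Lambda$ define
\[
p(\Lambda)=\#\{i:\Lambda_i\ge i\},\qquad
\eta(\Lambda)_j=p(\Lambda)-\Lambda_{d+1-j}\quad(1\le j\le d-p(\Lambda)).
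\]
Then $\eta(\Lambda)$ is a partition. It is empty exactly when either $\Lambda_d\ge d$, or $\Lambda_{p+1}=\dots=\Lambda_d=p$ with $p=p(\Lambda)<d$. This is the same as saying that $\Lambda$ is admissible.

The functional $\cL_\Lambda$ integrates over the first $p(\Lambda)$ variables, against the weights $y_i^{\Lambda_i-i}/(\Lambda_i-i)!$. It differentiates at $0$ in the remaining variables, the order of differentiation in $y_{d+1-j}$ being
\begin{equation}\label{orders}
\eta(\Lambda)_j+d-p(\Lambda)-j.
\end{equation}

Suppose that some term of $\cL$ is inadmissible. Among the inadmissible terms, choose one with $p=p(\Lambda)$ maximal and, subject to this, with $|\eta(\Lambda)|$ maximal. Write $\eta=\eta(\Lambda)$ for this choice, so that $p<d$ and $|\eta|\ge1$.

Let $\psi\ge0$ be a nonzero smooth symmetric function supported in $[\frac13,\frac23]^p$, with $\psi=1$ if $p=0$. Let $\xi$ be a smooth, symmetric, compactly supported function on $\R^{d-p}$ that equals $s_\eta$ near the origin. The symmetric functions
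\[
\Phi_\varepsilon(y)=\sum_{\substack{J\subseteq\{1,\dots,d\}\\|J|=p}}\psi(y_J)\,\xi(y_{J^c}/\varepsilon)
\]
are uniformly bounded for $\varepsilon>0$. We evaluate each term of $\cL$ on them.

\begin{description}
\item[Case $\Lambda$ admissible] Here $\cL_\Lambda$ is a finite measure, so $\cL_\Lambda(\Phi_\varepsilon)=O(1)$.

\item[Case $\Lambda$ inadmissible, $p(\Lambda)<p$] The functional sees only derivatives at points with more than $d-p$ zero coordinates. Every $\psi(y_J)$ vanishes near such a point, so $\cL_\Lambda(\Phi_\varepsilon)=0$.

\item[Case $\Lambda$ inadmissible, $p(\Lambda)=p$] Write $y=(u,v)$ with $u\in[0,1]^p$. Near $v=0$ we have $\Phi_\varepsilon=\varepsilon^{-|\eta|}\psi(u)s_\eta(v)$. The part of $\Delta\Phi_\varepsilon$ of lowest degree in $v$ is therefore
\[
\varepsilon^{-|\eta|}\,\psi(u)\,\Delta(u)\prod_{i=1}^pu_i^{d-p}\cdot\det\big(v_i^{\eta_j+d-p-j}\big)_{1\le i,j\le d-p}.
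\]
Its degree in $v$ is $|\eta|+\binom{d-p}2$. This is at least the sum of the orders \eqref{orders}, so terms of higher degree do not contribute. Hence $\cL_\Lambda(\Phi_\varepsilon)=0$ unless $\eta(\Lambda)=\eta$.

If $\eta(\Lambda)=\eta$, symmetrization in $u$ shows that $\cL_\Lambda(\Phi_\varepsilon)$ is a positive constant times
\[
\pm\varepsilon^{-|\eta|}\int_{[0,1]^p}\det\big(u_j^{\Lambda_i-i}\big)_{1\le i,j\le p}\,\Delta(u)\,\psi(u)\prod_iu_i^{d-p}\,du.
\]
The sign depends only on $d$, $p$ and $\eta$. The integral is positive, because the determinant is $\Delta(u)$ times a Schur polynomial.
\end{description}

The unbounded contributions thus all have the same sign, and at least one of them occurs. So $|\cL(\Phi_\varepsilon)|\to\infty$ as $\varepsilon\to0$, contradicting \eqref{bounded}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Endpoints Below the Threshold}

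\subsection{Proof of Theorem \ref{all}}
On symmetric functions, define
\[
\mathcal Df=\Delta^{-1}(\partial_{z_1}\cdots\partial_{z_d})^r(\Delta f).
\]
The bialternant formula shows that $\mathcal Ds_\sigma=0$ if $\sigma_d<r$, and that
\[
\mathcal Ds_{\kappa+r}=\prod_{i=1}^d\frac{(\kappa_i+r+d-i)!}{(\kappa_i+d-i)!}\,s_\kappa=H_{d\times r}\frac{(d+r)_\kappa}{(d)_\kappa}\,s_\kappa.
\]
Together with \eqref{orth} and \eqref{trunc}, this proves
\[
\frac1{H_{d\times r}}\int_{\B_d}(\mathcal Df)(P)\,\overline{g(P)}\,\gamma_d^{(r)}(dP)=\int_{\U_d}f(U)\,\overline{\det(U)^rg(U)}\,dU
\]
for Schur polynomials $f$ and $g$. The identity extends to entire symmetric functions, since the homogeneous expansions of $f$, $g$ and $\mathcal Df$ converge uniformly on the closed unit polydisc.

Take $f=e^{x\sum z_i}\chi_\mu$ and $g=e^{x\sum z_i}s_{\lambda-\rho-r}$. Then $\mathcal Df=e^{x\sum z_i}Q_x$, and the right side is \eqref{char2}. \qed

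\subsection{Proof of Theorem \ref{limits}(a)}
Suppose that a positive isotropic $\gamma$ satisfies \eqref{egf}. Let $m_n$ be the mean of $|\Tr P|^{2n}$ under $\gamma/\gamma(\B_d)$. Put $\Lambda=(k,\dots,k,0)$ and write $e_1^ns_\Lambda=\sum b_\nu s_\nu$. By \eqref{count},
\[
m_n=n!\sum_\nu b_\nu\frac{H_\Lambda}{H_\nu},\qquad\text{where}\qquad
\frac1{H_\nu}=\frac{\Delta(\nu+\rho)}{\prod_i(\nu_i+d-i)!}.
\]
Fix $n$ and let $k\to\infty$. The $b_\nu$ are bounded, and $H_\Lambda/H_\nu\to0$ unless $\nu=(k,\dots,k,n)$. For that partition, $b_\nu=1$ and $H_\Lambda/H_\nu\to1/n!$. So $m_n\to1$.

On the other hand, let $S=P^*P$ and let $\mathbb E$ denote the mean. Applying \eqref{orth} to $e_1$ and to $e_1^2=s_{(2)}+s_{(1,1)}$ gives $m_1=\mathbb E\Tr S/d$ and
\[
m_2=\mathbb E\,\frac{2d(\Tr S)^2-2\Tr S^2}{d(d^2-1)}\ge\frac{2\,\mathbb E(\Tr S)^2}{d(d+1)}\ge\frac{2d}{d+1}\,m_1^2.
\]
Since $2d/(d+1)\ge4/3$, this is impossible for large $k$. \qed

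\subsection{Proof of Theorem \ref{limits}(b)}
Write $T=\Tr P$ and $X=T\,\overline{\det P}/\overline T$, with $X=0$ where $T=0$. Then $|X|\le1$ on $\B_2$. On $\U_2$ we have $X=1$ almost everywhere, and $|T|^2$ has density
\[
\omega(s)=\frac1{2\pi}\sqrt{\frac{4-s}{s}},\qquad 0<s<4,
\]
with mean $1$. For the given pair, $D=1$, $\chi_\mu=\overline T$ and $\chi_\lambda=|T|^2-1$.

Suppose that $\gamma\ge0$ satisfies \eqref{refined}. Take $e_\bk=e_1^{k-j}e_2^j$ with $k\ge2$ and $0\le j\le2$. By \eqref{char1},
\begin{align*}
\int_{\B_2}|T|^{2k}X^j\,d\gamma&=\int_0^4\frac{s^{k+1}(s-1)}{k+j+1}\,\omega(s)\,ds\\
&=\int_0^4t^k\int_t^4\Big(\frac ts\Big)^j(s-1)\,\omega(s)\,ds\,dt.
\end{align*}
The harmonic function $\operatorname{Re}(3+4X+X^2)$ equals $2(1+\operatorname{Re}X)^2$ on the unit circle, so it is nonnegative on the disc. The image of $|T|^4\operatorname{Re}(3+4X+X^2)\,\gamma$ under $t=|T|^2$ is thus a positive measure on $[0,4]$. Its moments show that it has density $t^2h(t)$, where
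\[
h(t)=\int_t^4\Big(3+\frac{4t}s+\frac{t^2}{s^2}\Big)(s-1)\,\omega(s)\,ds.
\]
But $\int_0^4(s-1)\omega(s)\,ds=0$, and $\omega(s)\sim1/(\pi\sqrt s)$ as $s\to0$. Hence
\[
h(t)\sim\Big(6-8-\frac23\Big)\frac{\sqrt t}\pi<0\qquad(t\to0),
\]
a contradiction. \qed

\subsection{Proof of Theorem \ref{limits}(c)}
We abbreviate $I_k=I_k(2x)$. Let $\sigma_0$ be the uniform probability measure on the unit circle. For $m\ge1$, let $\sigma_m$ be the measure with density $(1-|z|^2)^{m-1}/(\pi(m-1)!)$ on the unit disc. Then $\int|z|^{2n}d\sigma_m=n!/(n+m)!$, and expanding the exponential gives the classical formula
\[
I_{m+k}=x^m\int z^ke^{x(z+\bar z)}\,\sigma_m(dz),\qquad m,k\ge0.
\]
This settles the case $d=1$. It also shows that, for $m,m',k,k'\ge0$,
\begin{multline}\label{gegen}
I_mI_{m'}-I_{m+k}I_{m'+k'}\\
=x^{m+m'}\iint e^{x(z+w+\bar z+\bar w)}\big(1-\operatorname{Re}z^k\bar w^{k'}\big)\,\sigma_m(dz)\,\sigma_{m'}(dw).
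\end{multline}
The right side is an integral against a positive measure on the contractions $\operatorname{diag}(z,w)$.

For $d=2$, \eqref{dets} reads $G_2=I_aI_b-I_cI_e$, where
\[
a=\lambda_1-\mu_1,\quad b=\lambda_2-\mu_2,\quad c=\lambda_1-\mu_2,\quad e=\lambda_2-\mu_1.
\]
Note that $a+b=c+e$, and that $a$ and $b$ lie strictly between $e$ and $c$.

If $ab\le0$, then $c>\max\{a,b\}\ge0$ and $e<\min\{a,b\}\le0$, so \eqref{gegen} applies. Otherwise we may assume $a,b>0$, by time reversal. If $e\ge0$, Theorem \ref{main} applies. If $e<0$, write
\[
G_2=\big(I_aI_b-I_{a+b}I_0\big)+\big(I_{a+b}I_0-I_{a+b+|e|}I_{|e|}\big).
\]
The first bracket is $G_2(x;(0,-b),(a,0))$, which is covered by Theorem \ref{main}. The second is covered by \eqref{gegen}. Both carry the factor $x^{a+b}$, so we may add the two measures. \qed

\section{Asymptotics}
We finish with an estimate that holds for all shapes and all numbers of walkers.

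\begin{proposition}\label{asymp}
Let $q\ge0$ and $M=n+|\alpha|+|\beta|\ge1$. For some $\vartheta\in[q+1,\;q+d+M-1]$,
\[
Z_d(2n+D;\mu,\lambda)=\frac{(2n+D)!}{n!\,H_{d\times q}}\cdot\frac{d^n\,s_\alpha(1^d)\,s_\beta(1^d)}{\vartheta^M}.
\]
\end{proposition}

\begin{proof}
By \eqref{hooks}, the sum in \eqref{count} equals $H_{d\times q}^{-1}\sum_\nu b_\nu s_\nu(1^d)/(d+q)_\nu$. Each of the $M$ factors of $(d+q)_\nu$ lies in the stated interval. Finally, $b_\nu\ge0$ and $\sum_\nu b_\nu s_\nu(1^d)=d^ns_\alpha(1^d)s_\beta(1^d)$.
\end{proof}

Replacing $\vartheta$ by $q$ gives an asymptotic formula whenever $M(d+M)=o(q)$. In particular, for fixed $d,\alpha,\beta$ and $q\to\infty$, the mean of $|\Tr P|^{2n}$ under the normalized measure \eqref{measure} is asymptotic to $n!\,(d/q)^n$. So $\sqrt{q/d}\,\Tr P$ converges in law to a standard complex Gaussian in every tilted ensemble, as it does in $\CUE^{(q)}$.

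For $\alpha=\beta=\emptyset$ and fixed $d,n$, Stirling's formula gives
\[
Z_d(2n+dq;\rho,\rho+q)\sim\frac{(2\pi)^{\frac{1-d}2}}{n!}\Big(\prod_{i=0}^{d-1}i!\Big)\,d^{\,3n+dq+\frac12}\,q^{\,n+\frac{1-d^2}2}.
\]
This is the asymptotic formula of \cite[Section 4]{novak}, except that the factor $1/n!$ is missing from the arXiv version of that formula.

\begin{thebibliography}{99}

\bibitem{avm} M. Adler and P. van Moerbeke, \emph{Virasoro action on Schur function expansions, skew Young tableaux and random walks}, Comm. Pure Appl. Math. 58 (2005); arXiv:math/0309202.

\bibitem{bd} D. Bump and P. Diaconis, \emph{Toeplitz minors}, J. Combin. Theory Ser. A 97 (2002).

\bibitem{fisher} M. E. Fisher, \emph{Walks, walls, wetting, and melting}, J. Stat. Phys. 34 (1984).

\bibitem{fk} Y. V. Fyodorov and B. A. Khoruzhenko, \emph{A few remarks on colour-flavour transformations, truncations of random unitary matrices, Berezin reproducing kernels and Selberg type integrals}, J. Phys. A 40 (2007); arXiv:math-ph/0610045.

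\bibitem{gindikin} S. G. Gindikin, \emph{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. 9 (1975).

\bibitem{gk} K. I. Gross and R. A. Kunze, \emph{Bessel functions and representation theory I}, J. Funct. Anal. 22 (1976).

\bibitem{herz} C. S. Herz, \emph{Bessel functions of matrix argument}, Ann. of Math. 61 (1955).

\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{novak2} J. Novak, \emph{Truncations of random unitary matrices and Young tableaux}, Electron. J. Combin. 14 (2007), R21.

\bibitem{novak} J. Novak, \emph{Vicious walkers and random contraction matrices}, arXiv:0705.0984.

\bibitem{rv} M. R\"osler and M. Voit, \emph{Beta distributions and Sonine integrals for Bessel functions on symmetric cones}, arXiv:1801.07304.

\bibitem{sokal} A. D. Sokal, \emph{When is a Riesz distribution a complex measure?}, arXiv:0906.3027.

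\bibitem{ww} Y. Wei and T. Wettig, \emph{Bosonic color-flavor transformation for the special unitary group}, J. Math. Phys. 46 (2005).

\bibitem{zelevinsky} A. Zelevinsky, \emph{Littlewood--Richardson semigroups}, in New Perspectives in Algebraic Combinatorics, MSRI Publications 38, Cambridge University Press, 1999.

\bibitem{zs} K. \.Zyczkowski and H.-J. Sommers, \emph{Truncations of random unitary matrices}, J. Phys. A 33 (2000).

\end{thebibliography}

\end{document}
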